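# On the Limit of the Schmid–Vilonen Deformation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the deformation by which Schmid and Vilonen [SV] describe the Kostant–Sekiguchi correspondence. We write down a flow which trivializes that deformation, up to and including time $\infty$.

Let $\mathfrak g_{\mathbb R}=\mathfrak k_{\mathbb R}\oplus\mathfrak p_{\mathbb R}$ be a Cartan decomposition of a real semisimple Lie algebra, with complexification $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $G$, $G_{\mathbb R}$, $K$, $K_{\mathbb R}$ be the corresponding connected subgroups of $\operatorname{Aut}(\mathfrak g)$. The correspondence [Se] pairs each nilpotent $K$-orbit $\mathcal O_{\mathfrak p}\subset\mathfrak p$ with a nilpotent $G_{\mathbb R}$-orbit $\mathcal O_{\mathbb R}\subset i\mathfrak g_{\mathbb R}$. Theorem 7.22 of [SV], a key step in the proof of the Barbasch–Vogan conjecture [SV2], says that
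$$
\lim_{t\to\infty}(f_t)_*[\mathcal O_{\mathfrak p}]=[\mathcal O_{\mathbb R}],\qquad f_t(\zeta)=\operatorname{Ad}\exp(t\operatorname{Re}\zeta)\,\zeta ,
$$
as cycles in the ambient complex orbit. This is a statement about multiplicities. It does not assert that the manifolds $f_t(\mathcal O_{\mathfrak p})$ converge smoothly, and it says nothing about their boundaries. The individual curves $f_t(\zeta)$ run off to infinity.

Our main result, theorem 4.2, replaces the limit of cycles by an isotopy. We construct norm preserving, $K_{\mathbb R}$-equivariant embeddings $\Psi_t:\mathfrak p\to\mathfrak g$, $0\le t\le\infty$. For finite $t$ they map every $K$-orbit onto its image under $f_t$, and
$$
\|\Psi_t(\zeta)-\Psi_\infty(\zeta)\|\le C\,t^{-1}\log(2+t\|\zeta\|)\qquad\text{for all }\zeta\in\mathfrak p .
$$
The limit $\Psi_\infty$ is a homeomorphism onto an explicit set. It keeps each point in its complex orbit, and on each $K$-orbit it is a real analytic embedding, to which the $\Psi_t$ converge with all derivatives. In particular the whole nilpotent cone of $\mathfrak p$ is carried onto that of $i\mathfrak g_{\mathbb R}$, each $\mathcal O_{\mathfrak p}$ going to its partner. The theorem covers all $\mathfrak g_{\mathbb R}$ and all orbits, nilpotent or not. The rate $\log t/t$ cannot be improved by any choice of trivialization.

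Other geometric forms of the correspondence are known. Vergne [Ve] obtained diffeomorphisms $\mathcal O_{\mathfrak p}\simeq\mathcal O_{\mathbb R}$ from Kronheimer's instantons [Kr], and Biquard [Bq] and Bielawski [Bi] extended them to other orbits, one orbit at a time. For classical $\mathfrak g$, Chen and Nadler [CN] used quiver varieties to construct a stratified homeomorphism between the elements of $\mathfrak p$ and of $\mathfrak g_{\mathbb R}$ with real eigenvalues. A homeomorphism of this kind, in every type, is a by-product of theorem 4.2. Our subject, however, is the deformation $f_t$, which those constructions do not address. We do not know whether $\Psi_\infty$ agrees with Vergne's map.

The flow is defined in §2. It rests on the invertibility of $\operatorname{ad}\xi\coth\operatorname{ad}\xi+i\operatorname{ad}\eta$ for $\xi,\eta\in\mathfrak p_{\mathbb R}$; a related positivity argument is used at special points in [SV, (8.61b)]. Convergence is proved in §3. In §4 we state the theorem and reduce it to two lemmas, which are proved in §5. The harder one says that no trajectory drops into a smaller orbit in the limit. The reason is that such a trajectory would contract a nilpotent element more efficiently than the theory of Kempf and Ness [Ke, N] permits.

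## 2. The deformation and its flow

Let $B$ be the Killing form and $\theta$ the Cartan involution. Put $x^*=-\theta\bar x$ and $(x,y)=B(x,y^*)$. Then $\operatorname{ad}x^*$ is the adjoint of $\operatorname{ad}x$, and $\|x\|$ is the Hilbert–Schmidt norm of $\operatorname{ad}x$. We write $\mathfrak u_{\mathbb R}=\mathfrak k_{\mathbb R}\oplus i\mathfrak p_{\mathbb R}$ for the compact real form, $U_{\mathbb R}\subset G$ for its group, and $x=x_s+x_n$ for the Jordan decomposition. The letters $C,c$ in estimates denote positive constants which may vary.

To $Z=\xi+i\eta\in\mathfrak p$, with $\xi,\eta\in\mathfrak p_{\mathbb R}$, we attach the hermitian operators
$$
D=\operatorname{ad}\xi,\quad N=\operatorname{ad}\eta,\quad Q=D\coth D,\quad S=\frac{D}{\sinh D},\quad T=\tanh\frac D2 .
$$
All five are real. The operators $Q,S$ commute with $\theta$, and $D,N,T$ anticommute with it. We have $Q\ge1$, $0<S\le1$, $\|T\|\le1$, and
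$$
\begin{gathered}
Q-DT=S,\qquad e^D(Q-D)=S,\qquad e^DS=Q+D,\\
\frac{1-e^{-D}}{D}\,S=1-T,\qquad e^D(1-T)=1+T .
\end{gathered}\tag{2.1}
$$
We put $\|x\|_Q^2=(Qx,x)$. Let $F(Z)=e^DZ=\xi+ie^D\eta$, so that $f_t(\zeta)=t^{-1}F(t\zeta)$. Separating the components in $\mathfrak p_{\mathbb R}$ and $\mathfrak k_{\mathbb R}$ gives
$$
\|e^Dx\|^2=\|\cosh D\,x\|^2+\|\sinh D\,x\|^2\qquad(x\in\mathfrak p_{\mathbb R}).\tag{2.2}
$$
In particular $\|F(Z)\|\ge\|Z\|$.

Since $\operatorname{Re}((Q+iN)x,x)=\|x\|_Q^2\ge\|x\|^2$, the inverse $R=(Q+iN)^{-1}$ exists and $\|R\|\le1$. It preserves $i\mathfrak u_{\mathbb R}=\mathfrak p_{\mathbb R}\oplus i\mathfrak k_{\mathbb R}$. For $A=a+ib\in i\mathfrak u_{\mathbb R}$ we define
$$
Y_A=RSA=v_A+i\kappa_A,\qquad V_A(Z)=[\,Tv_A+i\kappa_A,\,Z\,],
$$
with $v_A\in\mathfrak p_{\mathbb R}$ and $\kappa_A\in\mathfrak k_{\mathbb R}$. As $Tv_A\in\mathfrak k_{\mathbb R}$, the vector field $V_A$ is tangent to the $K$-orbits.

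**2.3 Lemma.** $\;dF(V_A)=SY_A-(Q+D)A-[(1+T)a,\,F(Z)]$.

*Proof.* We drop the index $A$ from $Y,v,\kappa$. The real part of the equation $(Q+iN)Y=SA$ is $Qv-N\kappa=Sa$. Hence $\operatorname{Re}V_A=-DTv+N\kappa=S(v-a)$. The formula for the differential of the exponential map reads
$$
dF(\delta Z)=e^D\Big(\delta Z+\Big[\frac{1-e^{-D}}D\operatorname{Re}\delta Z,\,Z\Big]\Big).
$$
With (2.1) it gives $dF(V_A)=e^D[Y-(1-T)a,Z]$. Now $[Y,Z]=-(D+iN)Y=(Q-D)Y-SA$, and (2.1) finishes the proof. ∎

Take $A=\xi$, and write $Y=R\xi=v+i\kappa$. Our flow is the differential equation
$$
\frac{d\zeta_t}{dt}=\frac1t\,[\,Tv+i\kappa,\ \zeta_t\,],\qquad \zeta_0=\zeta\in\mathfrak p,\tag{2.4}
$$
in which $Tv+i\kappa$ is evaluated at $Z=t\zeta_t$. This coefficient vanishes at $Z=0$, so the equation is real analytic also at $t=0$. From now on, along a trajectory, $Z=\xi+i\eta$ means $t\zeta_t$. We set $\tau=\log t$, denote $d/d\tau$ by a dot, and define
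$$
\Psi_t(\zeta)=f_t(\zeta_t)=t^{-1}F(Z).
$$

**2.5 Proposition.** *For every $t\ge0$, the map $\zeta\mapsto\zeta_t$ is a $K_{\mathbb R}$-equivariant real analytic automorphism of $\mathfrak p$ which preserves each $K$-orbit. Moreover:*

a) $\dot\Psi_t=t^{-1}S(Y-\xi)$;

b) $\tfrac12\frac{d}{d\tau}\|\xi\|^2=(\xi,v)$ *and* $\|\dot\Psi_t\|^2\le-\tfrac12\frac d{d\tau}\|\operatorname{Re}\zeta_t\|^2$;

c) $\|\Psi_t(\zeta)\|=\|\zeta\|$.

*Proof.* We have $\dot Z=Z+V_\xi(Z)$. The differential of $F$ sends the radial vector $Z$ to $F+[\xi,F]$, and by lemma 2.3 it sends $V_\xi$ to $S(Y-\xi)-[\xi,F]$. This proves a).

The real part of a) gives $\dot\xi=Sv$, whence the first assertion of b). Also $\|Y\|_Q^2=(\xi,v)$ and $Q\xi=\xi$, so
$$
\|S(Y-\xi)\|^2\le\|Y-\xi\|_Q^2=\|\xi\|^2-(\xi,v)=-\tfrac12t^2\tfrac d{d\tau}\|\operatorname{Re}\zeta_t\|^2 .
$$

By a), $\dot\Psi_t$ lies in $i\mathfrak u_{\mathbb R}$, so the $\mathfrak u_{\mathbb R}$-component of $\Psi_t$ is constant. So is $\operatorname{Re}B(\Psi_t,\Psi_t)$, which is the difference of the squared norms of the two components. Hence $\|\Psi_t\|$ is constant along every solution.

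Since $\|\zeta_t\|\le\|\Psi_t\|$, solutions cannot blow up in either direction. Finally $\zeta_t=\operatorname{Ad}(k_t)\zeta$, where $k_t\in K$ solves $\dot k\,k^{-1}=Tv+i\kappa$. ∎

A *standard triple* is a triple $e,h,f$ in $\mathfrak g_{\mathbb R}$, possibly zero, with $[h,e]=2e$, $[e,f]=h$, $f=-\theta e$. Every nilpotent $K$-orbit in $\mathfrak p$ contains a point $h+ie+if$, and its partner is the $G_{\mathbb R}$-orbit of $ie$ [SV, (7.4)–(7.6)]. Let $\mathcal C$ be the cone of all points
$$
\xi_0+i\eta_0+r(h+ie+if),\qquad r\ge0,
$$
where $\xi_0,\eta_0\in\mathfrak p_{\mathbb R}$ commute with each other and with the standard triple. The Jordan components of any $\zeta\in\mathfrak p$ lie in $\mathfrak p$, and $\zeta_s$ is $K$-conjugate to some such $\xi_0+i\eta_0$ [KR]. Working in the centralizer of $\xi_0+i\eta_0$, we see that every $K$-orbit meets $\mathcal C$ in a point with $r=1$.

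On $\mathcal C$ the flow is explicit; compare [SV, (8.28a)]. At $Z=t(\xi_0+i\eta_0)+L(h+ie+if)$ one checks that
$$
Y=t\xi_0+\frac{L\,h+iL\tanh(2L)\,(e-f)}{1+2L\tanh 2L}.
$$
So the trajectory through the point above has this form, with $L\cosh2L=rt$, and
$$
\Psi_t=\xi_0+i\eta_0+\frac Lt\big(h+ie^{2L}e+ie^{-2L}f\big)\ \longrightarrow\ \xi_0+i(\eta_0+2re).\tag{2.6}
$$

## 3. The flow at infinity

Let $n=\dim\mathfrak g$, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\operatorname{ad}Z=D+iN$. In an orthonormal basis which makes $\operatorname{ad}Z$ triangular, the off-diagonal parts of $D$ and $N$ have the same Hilbert–Schmidt norm $\ell=\ell(Z)$. Thus
$$
\ell^2=\|\xi\|^2-\sum(\operatorname{Re}\mu_j)^2=\|\eta\|^2-\sum(\operatorname{Im}\mu_j)^2 .\tag{3.1}
$$
Up to a factor $\sqrt2$, this is Henrici's departure from normality.

We need two results on perturbation of eigenvalues [Bh, VI.4.1 and VIII.1.5]. The first is the Hoffman–Wielandt inequality: the eigenvalues of two hermitian matrices can be matched so that the sum of the squared differences is at most the squared Hilbert–Schmidt distance. The second is the Ostrowski–Elsner theorem: the eigenvalues of any two $n\times n$ matrices $M,M'$ can be matched to within $4(\|M\|+\|M'\|)^{1-1/n}\|M-M'\|^{1/n}$.

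**3.2 Lemma.** $\;\ell(Z)\le C\log(2+\|F(Z)\|)$ *for all* $Z\in\mathfrak p$.

*Proof.* Put $\rho=2+\|F(Z)\|$, and choose an orthonormal eigenbasis of $D$, with eigenvalues $x_j$. The entries of $e^DNe^{-D}$ are bounded by $\rho$ and $N$ is hermitian, so $|N_{jk}|\le\rho e^{-|x_j-x_k|}$.

Cut the spectrum of $D$ into clusters at all gaps longer than $2n\log\rho$, and delete the entries of $N$ which connect different clusters. This changes $D+iN$ by $O(\rho^{1-2n})$. Its eigenvalues therefore move by $O(\rho^{-1})$, and the first expression in (3.1) changes by $O(1)$.

For the resulting block diagonal matrix, that expression is unchanged when a real scalar is subtracted from each block. After a suitable subtraction, $D$ has norm $O(\log\rho)$. ∎

For $\xi\in\mathfrak p_{\mathbb R}$, let $\mathfrak l_\xi\subset\mathfrak g_{\mathbb R}$ be the kernel of $\operatorname{ad}\xi$ and $\mathfrak n_\xi\subset\mathfrak g_{\mathbb R}$ the sum of its positive eigenspaces. Define
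$$
\mathfrak p_\infty=\{\,\xi+i(y+y_+)\ \mid\ \xi\in\mathfrak p_{\mathbb R},\ y\in\mathfrak l_\xi,\ y_+\in\mathfrak n_\xi,\ \operatorname{ad}y\text{ has real eigenvalues}\,\}.\tag{3.3}
$$

**3.4 Proposition.** *The limit $\Psi_\infty(\zeta)=\lim_{t\to\infty}\Psi_t(\zeta)$ exists and lies in $\mathfrak p_\infty$. There is a constant $C$, depending only on $\mathfrak g_{\mathbb R}$, such that*
$$
\|\Psi_t(\zeta)-\Psi_\infty(\zeta)\|\le C\,t^{-1}\log(2+t\|\zeta\|)\qquad(t>0,\ \zeta\in\mathfrak p).
$$

*Proof.* The eigenvalues of $\operatorname{ad}\zeta_t$ are constant, so $\|\operatorname{Re}\zeta_t\|^2-\ell(\zeta_t)^2$ is constant. By 2.5b and Cauchy–Schwarz, the length of the curve $\Psi$ between the times $\tau$ and $\tau+1$ is at most $\ell(\zeta_t)=\ell(Z)/t$. By 2.5c and 3.2, this is at most $Ct^{-1}\log(2+t\|\zeta\|)$. Summing over the intervals $[\tau+j,\tau+j+1]$ gives the limit and the estimate.

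The element $\operatorname{Im}\Psi_t=e^D\operatorname{Im}\zeta_t$ has real eigenvalues. Its components in the eigenspaces of $\operatorname{ad}\operatorname{Re}\zeta_t$ with eigenvalue $\le-\epsilon$ are $O(e^{-\epsilon t})$. Hence the limit has the form (3.3). ∎

For later use we split off the part of $Z$ which grows linearly in $t$. Let $\Sigma\subset\mathbb R$ be finite. Suppose $x\in\mathfrak g_{\mathbb R}$ and all eigenvalues of $\operatorname{ad}x$ are sufficiently close to $\Sigma$. Consider the operator which acts on each generalized eigenspace of $\operatorname{ad}x$ by the nearest point of $\Sigma$. It is a real derivation, so it equals $\operatorname{ad}\operatorname{rd}(x)$ for a unique $\operatorname{rd}(x)\in\mathfrak g_{\mathbb R}$.

This *rounding* map is real analytic, commutes with automorphisms, and preserves $\mathfrak p_{\mathbb R}$. The element $\operatorname{rd}(x)$ commutes with the centralizer of $x$, and it equals $x_s$ if the eigenvalues lie in $\Sigma$.

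Now fix $\zeta$, and write $\Psi_\infty(\zeta)=\xi_\infty+i(y+y_+)$ as in (3.3). Let $\Sigma$ consist of the real and imaginary parts of the eigenvalues of $\operatorname{ad}\zeta$. We call a quantity *negligible* if it is $O(e^{-ct})$, and write $\approx$ for equality up to a negligible term. Note that $\ell=\ell(Z)=O(\tau)$.

**3.5 Lemma.** *For large $t$ there are $\xi_c,\xi_1,\eta_c,\eta_1\in\mathfrak p_{\mathbb R}$, continuous in $t$, with the following properties.*

a) *$\xi=\xi_c+\xi_1$ and $\eta\approx\eta_c+\eta_1$. The element $\xi_c$ commutes with the other three, and $\eta_c$ commutes with $\eta_1$. The eigenvalues of $\operatorname{ad}\xi_c$ and $\operatorname{ad}\eta_c$ lie in $t\Sigma$.*

b) *$\|\xi_1\|\le\ell$, $\ \|\xi_1\|^2\approx\ell^2$, and $\|\eta_1\|\le\ell$ up to a negligible term.*

c) *$t^{-1}e^D\eta_c=y_s+O(\tau/t)$ and $t^{-1}e^D\eta_1=y_n+O(\tau/t)$.*

d) *Put $N_0=\operatorname{ad}(\eta_c+\eta_1)$ and $Y_1=(Q+iN_0)^{-1}\xi_1=v_1+i\kappa_1$. Then $Y\approx\xi_c+Y_1$ and $\frac12\frac d{d\tau}\ell^2\approx\|Y_1\|_Q^2$.*

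*The estimates are uniform for $\zeta$ in a bounded subset of a $K$-orbit.*

*Proof.* By Hoffman–Wielandt, the eigenvalues of $D$ and $N$ can be matched with the $\operatorname{Re}\mu_j$ and the $\operatorname{Im}\mu_j$, with sum of squared errors at most $\ell^2$. So $\xi_c=t\operatorname{rd}(\xi/t)$ is defined, $\|\xi_c\|^2=\sum(\operatorname{Re}\mu_j)^2$, and $\xi_1=\xi-\xi_c$ has norm at most $\ell$.

Let $\Pi$ be the orthogonal projection onto the centralizer of $\xi_c$. On the kernel of $\Pi$ we have $|D|\ge ct$, while $\|\cosh D\,\eta\|=O(t)$. Hence $\Pi\eta\approx\eta$. Put $\eta_c=t\operatorname{rd}(\Pi\eta/t)$ and $\eta_1=\Pi\eta-\eta_c$. This gives a) and the two inequalities in b).

The operator $D+iN_0$ preserves the $t\alpha$-eigenspace of $\operatorname{ad}\xi_c$. Its eigenvalues there have real parts $t\alpha+O(\tau)$. They are negligibly close to eigenvalues of $\operatorname{ad}Z$, so these real parts are $\approx t\alpha$. The trace of $\operatorname{ad}\xi_1$ on each eigenspace is therefore negligible. Thus $(\xi_c,\xi_1)\approx0$, which completes b).

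By 3.4, $\xi_c/t=\xi_\infty+O(\tau/t)$. The projection $\Pi$ is a fixed polynomial in $\operatorname{ad}\xi_c/t$. Hence $t^{-1}e^D\Pi\eta=\Pi\operatorname{Im}\Psi_t=y+O(\tau/t)$. The eigenvalues of $\operatorname{ad}y$ lie in $\Sigma$, so rounding gives c).

Finally, $Q$ fixes $\xi_c$ and $N_0$ kills it. So $Y\approx\xi_c+Y_1$, and $(\xi_c,v_1)=(\xi_c,Qv_1-N_0\kappa_1)=(\xi_c,\xi_1)\approx0$. By 2.5b,
$$
\tfrac12\tfrac d{d\tau}\ell^2=(\xi,v)-\|\xi_c\|^2\approx(\xi_1,v_1)=\|Y_1\|_Q^2 .\qquad∎
$$

## 4. The limit and the Sekiguchi correspondence

Let $\mathcal O$ be any $G$-orbit in $\mathfrak g$. The components of $\mathcal O\cap\mathfrak p$ are $K$-orbits, of real dimension $\dim_{\mathbb C}\mathcal O$ [KR]. We first describe $\mathcal O\cap\mathfrak p_\infty$.

A point $z=\xi+i(y+y_+)$ of $\mathfrak p_\infty$ is $G$-conjugate to $\xi+iy$, because $\operatorname{ad}(\xi+iy)$ is invertible on the complexification of $\mathfrak n_\xi$. The nilpotent part of $\xi+iy$ is $iy_n$, and the eigenvalues of $\operatorname{ad}\xi$ are the real parts of those of $\operatorname{ad}z$. So as $z$ ranges over $\mathcal O\cap\mathfrak p_\infty$, the element $\xi$ ranges over finitely many $K_{\mathbb R}$-orbits.

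For fixed $\xi$, the intersection of $\mathcal O$ with the complexification of $\mathfrak l_\xi$ is the fixed locus of a torus. It is a finite union of open orbits of the centralizer of $\xi$. Passing to real points, we find that $y$ ranges over finitely many open orbits of the connected group with Lie algebra $\mathfrak l_\xi$. Hence $\mathcal O\cap\mathfrak p_\infty$ is a real analytic manifold, with tangent spaces
$$
\mathcal T_z=[\mathfrak k_{\mathbb R},z]+i[\mathfrak l_\xi,y]+i\mathfrak n_\xi,\qquad
\dim\mathcal T_z=2\dim\mathfrak n_\xi+\dim[\mathfrak l_\xi,y]=\dim_{\mathbb C}\mathcal O .\tag{4.1}
$$
If the eigenvalues on $\mathcal O$ are purely imaginary, for instance if $\mathcal O$ is nilpotent, then $\mathcal O\cap\mathfrak p_\infty=\mathcal O\cap i\mathfrak g_{\mathbb R}$.

**4.2 Theorem.** *The map $\Psi:[0,\infty]\times\mathfrak p\to\mathfrak g$ is continuous, $K_{\mathbb R}$-equivariant and norm preserving, and $\Psi_0$ is the inclusion.*

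a) *For $t<\infty$, $\Psi_t$ is a real analytic embedding which maps each $K$-orbit $\mathcal O_{\mathfrak p}$ onto $f_t(\mathcal O_{\mathfrak p})$.*

b) *$\|\Psi_t(\zeta)-\Psi_\infty(\zeta)\|\le Ct^{-1}\log(2+t\|\zeta\|)$ on all of $\mathfrak p$. On compact subsets of a $K$-orbit, every derivative of $\Psi_t-\Psi_\infty$ along the orbit is $O(\log t/t)$.*

c) *$\Psi_\infty$ is a homeomorphism from $\mathfrak p$ onto $\mathfrak p_\infty$. For every $G$-orbit $\mathcal O$, it restricts to a real analytic isomorphism $\mathcal O\cap\mathfrak p\to\mathcal O\cap\mathfrak p_\infty$.*

d) *$\Psi_\infty$ maps each nilpotent $K$-orbit in $\mathfrak p$ onto the $G_{\mathbb R}$-orbit in $i\mathfrak g_{\mathbb R}$ related to it by the Sekiguchi correspondence.*

We deduce the theorem from two statements whose proofs occupy §5.

**4.3 Lemma.** *For every $\zeta\in\mathfrak p$, the limit $\Psi_\infty(\zeta)$ lies in the $G$-orbit of $\zeta$.*

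**4.4 Lemma.** *Each point of a $K$-orbit has a neighborhood in the complexification of that real analytic manifold on which the $\Psi_t$, for $t$ large, extend holomorphically and converge uniformly, with error $O(\log t/t)$. The restriction of $\Psi_\infty$ to the orbit is an immersion.*

*Proof of 4.2.* The first sentence, a) and b) follow from 2.5, 3.4, 4.4 and Cauchy's estimates.

Fix $\mathcal O$. The map $\Psi_\infty$ is proper, since it preserves norms. By 4.3, the inverse image of $\mathcal O$ is $\mathcal O\cap\mathfrak p$. By 4.4 and (4.1),
$$
\Psi_\infty:\ \mathcal O\cap\mathfrak p\longrightarrow\mathcal O\cap\mathfrak p_\infty
$$
is then a proper local isomorphism. So it is a covering, possibly with empty fibers over some components.

Let $X_0=\mathcal O\cap\mathfrak p_\infty$. Define subsets $X_0\supset X_1\supset X_2\supset X_3$ by imposing successively the conditions $y_+=0$, then $y_s\in\mathfrak p_{\mathbb R}$, then $y_n=2e$ for a standard triple commuting with $\xi$ and $y_s$. Each inclusion is a homotopy equivalence:

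- For the first, contract $y_+$ linearly.
- For the second, fix $\xi$. Then $y\mapsto y_s$ is a fiber bundle over a union of hyperbolic orbits in $\mathfrak l_\xi$, and each of these retracts onto its intersection with $\mathfrak p_{\mathbb R}$ [Mo, theorem 5].
- For the third, fix $\xi$ and $y_s$. Then $y_n$ ranges over real nilpotent orbits of their common centralizer. Each retracts onto its core, the set of its elements $e$ which belong to standard triples [SV, 2.19 and 2.23].

By (2.6), the covering has the continuous section
$$
\xi+i(y_s+2e)\ \longmapsto\ \xi+iy_s+h+ie+if
$$
over $X_3$. This section extends to all of $X_0$. The image of the extension is open and closed, and it meets every $K$-orbit in $\mathcal O\cap\mathfrak p$. Hence the image is all of $\mathcal O\cap\mathfrak p$, and the covering is bijective.

Thus $\Psi_\infty:\mathfrak p\to\mathfrak p_\infty$ is a continuous proper bijection, which proves c). For nilpotent $\mathcal O$, the components of $X_0$ are $G_{\mathbb R}$-orbits, and $\Psi_\infty(h+ie+if)=2ie$ is $G_{\mathbb R}$-conjugate to $ie$. This proves d). ∎

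The map $(t,\zeta)\mapsto(t,\Psi_t(\zeta))$ is continuous, injective and proper, so we obtain:

**4.5 Corollary.** *Let $X\subset\mathfrak p$ be closed and $K$-stable, for instance an orbit closure or the nilpotent cone. The closure of $\{(t,f_t(\zeta))\mid 0\le t<\infty,\ \zeta\in X\}$ in $[0,\infty]\times\mathfrak g$ is $K_{\mathbb R}$-equivariantly homeomorphic, over $[0,\infty]$, to $[0,\infty]\times X$. Its fiber at $\infty$ is $\Psi_\infty(X)$.*

In particular $\lim(f_t)_*[\mathcal O_{\mathfrak p}]=(\Psi_\infty)_*[\mathcal O_{\mathfrak p}]$. For nilpotent orbits this is theorem 7.22 of [SV], apart from the comparison of orientations made there, which we do not repeat. The corollary applies equally to sheaves. Since $\zeta_t=\operatorname{Ad}(k_t)\zeta$, the specialization at $t=\infty$ of a $K$-equivariant complex along the deformation is its direct image under the homeomorphism $\Psi_\infty$.

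The rate in the theorem is a property of the deformation itself.

**4.6 Proposition.** *Let $y\in\mathfrak g_{\mathbb R}$ be nilpotent and nonzero. The distance from $iy$ to the image under $f_t$ of the nilpotent cone of $\mathfrak p$ is at least $(1-o(1))\log t/t$.*

*Proof.* If $\xi+i\eta\in\mathfrak p$ is nilpotent, then $\|\eta\|=\|\xi\|$. So its image $\xi+iw$ satisfies $\|w\|\le e^{t\|\xi\|}\|\xi\|$. If this image is within $\log t/t$ of $iy$, then $\|\xi\|\le\log t/t$ and, for large $t$, $\|w\|\ge\|y\|/2$. Hence $t\|\xi\|\ge\log t-\log\log t-C$. ∎

## 5. Proofs of the two lemmas

For a nilpotent $\nu\in\mathfrak g$, put $m(\nu)=\frac12B(h,h)^{1/2}$, where $h$ is the semisimple member of an $\mathfrak{sl}_2$-triple through $\nu$. We use two facts from the theory of instability [Ke, N]:
$$
\|\operatorname{Ad}(g\exp a)\nu\|\ \ge\ c(\nu)\,e^{-\|a\|/m(\nu)}\qquad(\nu\ne0,\ g\in U_{\mathbb R},\ a\in i\mathfrak u_{\mathbb R});\tag{5.1}
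$$
$$
\text{if }x'\in\overline{Gx}\text{ and }m(x'_n)\ge m(x_n),\text{ then }x'\in Gx .\tag{5.2}
$$
Here are short proofs. For (5.1), the triangle inequality in $G/U_{\mathbb R}$ lets us assume that $\nu=e$ belongs to a triple $e,h,e^*$. The function $s\mapsto\log\|e^{s\operatorname{ad}a}e\|$ is convex. Its derivative at $0$ is $(a,h)/\|e\|^2$, which is at least $-\|a\|/m(e)$ because $\|h\|^2=2\|e\|^2$.

For (5.2), we may assume that $x_s=x'_s$ and that its centralizer $\mathfrak z$ is stable under $*$. Then $x'_n$ lies in the closure of the orbit of $x_n$ in $\mathfrak z$. We may also assume that $x_n=e$ and $x_n'=e'$ belong to triples $e,h,e^*$ and $e',h',e'^*$ in $\mathfrak z$. Every point of the orbit closure is conjugate, under the compact form of the centralizer, to one with $h$-weights $\ge2$. So we can arrange that $e'$ has this property. Then
$$
(h,h')=([h,e'],e')\ge2\|e'\|^2=\|h'\|^2\ge\|h\|\,\|h'\| .
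$$
Hence $h=h'$, and $e,e'$ are conjugate by Malcev's theorem [CM, 3.4.12].

*Proof of 4.3.* If $\zeta_n=0$, the orbit is closed and there is nothing to prove. Otherwise put $m_0=m(\zeta_n)$. We use the notation of lemma 3.5. By (5.2), it suffices to show that $m(y_n)\ge m_0$. All integrals in $\tau$ start at a fixed large time.

**Step 1: the cost of contraction.** The operator $\operatorname{ad}(\zeta_t)_n$ is a fixed polynomial in $\operatorname{ad}\zeta_t$. We can choose this polynomial to vanish on $\Sigma+i\Sigma$. Since $\zeta_t=t^{-1}(\xi_c+i\eta_c)+O(\tau/t)$, we get $(\zeta_t)_n=O(\tau/t)$.

On the other hand $(\zeta_t)_n=\operatorname{Ad}(k_t)\zeta_n$, and the point $k_t^{-1}U_{\mathbb R}$ moves in $G/U_{\mathbb R}$ with speed $\|\kappa\|$. So (5.1) gives
$$
\int^\tau\|\kappa\|\ \ge\ m_0\,\tau-O(\log\tau).\tag{5.3}
$$
By 3.5d and Cauchy–Schwarz, $\ell^2\ge c\tau$ for large $\tau$. In particular $\ell\to\infty$.

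**Step 2: the main term of $Y_1$.** Let $\mathfrak l$ be the centralizer of $\xi_c$ in $\mathfrak g$. It contains $Y_1$. On $\mathfrak l$ we have $D=\operatorname{ad}\xi_1$ and $Q\le1+\ell$. Write $\mathfrak l=\mathfrak l'\oplus\mathfrak l''$, the kernel and the image of $\operatorname{ad}\eta_c$. Both summands are stable under $\operatorname{ad}\eta_1$. On $\mathfrak l''$, the operators $\operatorname{ad}\eta_c$ and $N_0$ have inverses of norm $O(1/t)$.

By (2.2) and 3.5c, $[\xi_1,\eta_c]=O(t)$. So the $\mathfrak l''$-component $\xi''$ of $\xi_1$ is bounded. Put
$$
u=\xi_1-\xi''+N_0^{-1}[\eta_1,\xi'']\in\mathfrak p_{\mathbb R},\qquad Y_*=u+i\tanh(D)\eta_1 .
$$
Then $N_0u=-D\eta_1$, and $u-\xi_1$ is a bounded element of $\mathfrak l''$. Therefore
$$
\operatorname{Re}(QY_1,Y_*)=(Qv_1-N_0\kappa_1,u)=(\xi_1,u)=\ell^2+O(1),
$$
$$
\|Y_*\|_Q^2=\ell^2+O(\ell)+(D\tanh D\,\eta_1,\eta_1).
$$

Let $sY_*$, with $s\in\mathbb R$, be the $Q$-orthogonal projection of $Y_1$ onto the line $\mathbb RY_*$, and put $\Delta=\|Y_1-sY_*\|_Q^2$. Define a probability measure $P$ on $[0,\infty)$ as follows. The component of $\eta_1$ in the $\pm\mu$-eigenspaces of $D$ contributes, at $\mu$, its squared norm divided by $\max(\ell,\|\eta_1\|)^2$. Any remaining mass is put at $0$. By 3.5d and the two formulas above,
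$$
\ell\dot\ell=\frac{\ell^2}{1+\sigma}+\Delta,\qquad\text{where}\quad \sigma=\int\mu\tanh\mu\,dP+o(1),\qquad s=\frac{1+o(1)}{1+\sigma}.\tag{5.4}
$$
Here the first equation defines $\sigma$. Since $\|\kappa_1\|\le s\|\eta_1\|+\sqrt\Delta$, we obtain
$$
\|\kappa\|\ \le\ (1+o(1))\,\dot\ell+\sqrt\Delta+o(1).\tag{5.5}
$$

**Step 3: a monotone quantity.** By 3.5c, $\int e^{2\mu}dP\le Ct^2/\ell^2$. Put $\lambda=\tau-\log\ell+C_0$, with a constant $C_0$ so large that
$$
\int e^{2(\mu-\lambda)}\,dP\le e^{-2}.\tag{5.6}
$$
Then $\lambda\sim\tau$. Jensen's inequality gives $\sigma\le\lambda$ for large $\tau$. From (5.4) and (5.6) we also get
$$
\int|\mu-\lambda|\,dP\le\lambda-\sigma+C .\tag{5.7}
$$
Since $\dot\lambda=1-\dot\ell/\ell$ and $\ell=O(\tau)$,
$$
\frac d{d\tau}\log\frac\ell\lambda=\frac{\lambda-\sigma}{\lambda(1+\sigma)}+\frac{(1+\lambda)\Delta}{\lambda\,\ell^2}\ \ge\ c\,\frac{\lambda-\sigma+\Delta}{\tau^2}.
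$$
Thus $\ell/\lambda$ increases to a finite limit $m>0$, and the right hand side is integrable. Call a sequence of times tending to $\infty$ *good* if $\lambda-\sigma+\Delta=o(\tau)$ along it. Integrability shows that good sequences exist.

**Step 4: limits along good sequences.** Put $x_1=2\xi_1/\lambda$ and $x_2=2\eta_1/\lambda$. We claim that every good sequence has a subsequence along which
$$
x_1\to h,\qquad x_2\to e+f,\qquad\text{for a standard triple with }\|h\|=2m.\tag{5.8}
$$
By (5.7), $\mu/\lambda\to1$ in $P$-measure. So on a subsequence $x_1$ and $x_2$ have limits of norm $2m$. They are of the form $h$ and $e+f$, with $[h,e]=2e$ and $f=-\theta e$. It remains to prove that $[e,f]=h$.

We have $s\sim1/\lambda$ and $\|Q(Y_1-sY_*)\|^2\le(1+\ell)\Delta=o(\tau^2)$. Also $\|Q(su)\|^2\le(1+\ell)\,s^2\|u\|_Q^2=O(\tau)$. Hence
$$
D\kappa_1=\eta_1+o(\tau),\qquad N_0\kappa_1=Qv_1-\xi_1=-\xi_1+o(\tau).
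$$
The second relation shows that the $\mathfrak l''$-component of $\kappa_1$ is $O(\tau/t)$. Projecting it to $\mathfrak l'$ then gives $[\eta_1,\kappa_1]=-\xi_1+o(\tau)$. Thus
$$
[\kappa_1,x_1]\to-(e+f),\qquad[\kappa_1,x_2]\to h .
$$

We do not know that $\kappa_1$ is bounded. However, the differential of a $K_{\mathbb R}$-invariant polynomial on $\mathfrak p_{\mathbb R}\times\mathfrak p_{\mathbb R}$ kills the vector $([\kappa_1,x_1],[\kappa_1,x_2])$. So at the point $(h,e+f)$ it kills $(-(e+f),h)$. Apply this to the polynomial $([x_1,x_3],[x_2,x_3])$, where $x_3=[x_1,x_2]$. The derivative of $x_3$ in the given direction is zero, so we find $\|[h,x_3]\|=\|[e+f,x_3]\|$ with $x_3=2(e-f)$. This says that $\|[e,f]\|=\|e+f\|=\|h\|$. Since $(h,[e,f])=2\|e\|^2=\|h\|^2$, we conclude that $[e,f]=h$. This proves (5.8).

Now round $x_1$ with respect to the eigenvalues of $\operatorname{ad}h$. The result commutes with $\xi_1$ and tends to $h$. Only finitely many $K_{\mathbb R}$-orbits in $\mathfrak p_{\mathbb R}$ have their eigenvalues in a given finite set. So after conjugating by elements of $K_{\mathbb R}$ which tend to $1$, we may assume that along the subsequence
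$$
\xi_1=\tfrac\lambda2\,h+\chi,\qquad[h,\chi]=0,\qquad\chi=o(\tau).\tag{5.9}
$$

**Step 5: identification of $m$.** We show that
$$
m(y_n)=m,\qquad\text{and}\qquad 0\le\lambda-\ell/m\le C\ \text{ for all large }\tau.\tag{5.10}
$$
Put $z=t^{-1}e^D\eta_1$, so that $z=y_n+O(\tau/t)$. Work along one sequence as in (5.9), with $y_n$ conjugated accordingly, and decompose $z$ into $h$-weights. The components of weight $\le1$ are $O(t^{-1/3})$. So the sum $z^+$ of the remaining ones is within $O(t^{-1/3})$ of $y_n$. Since $z^+\in\overline{Ge}$, we get $y_n\in\overline{Ge}$.

The component of weight $2$ is $\frac\lambda2e^{\lambda-\tau}\,e^{\operatorname{ad}\chi}(e+o(1))$, and the scalar factor is bounded above and below. The orbit of $e$ under the centralizer of $h$ is open in the weight $2$ space. So, up to that scalar, this component equals $\operatorname{Ad}(g)e$, where $g$ centralizes $h$ and $\|g^{\pm1}\|\le e^{o(\tau)}$.

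Let $r_k$ be the rank of $\operatorname{ad}e$ from weight $k$ to weight $k+2$. In fixed bases of the weight spaces, the corresponding block of $\operatorname{ad}z^+$ has a minor of order $r_k$ and absolute value at least $e^{-o(\tau)}$. The rows and columns of all these minors select a block triangular submatrix of $\operatorname{ad}z^+$, whose determinant has absolute value at least $e^{-o(\tau)}$. Its entries are bounded, so a perturbation of size $O(t^{-1/3})$ cannot make it singular. Hence $\operatorname{rank}\operatorname{ad}y_n\ge\operatorname{rank}\operatorname{ad}e$. Therefore $y_n\in Ge$ and $m(y_n)=m$.

The inequality $\ell\le m\lambda$ holds by monotonicity. For the last bound, let $\tau$ be any large time and put $\epsilon=1/(m+1)$. By logarithmic convexity,
$$
\|e^{-\epsilon\operatorname{ad}\xi_1}z\|\le\|z\|^{1-\epsilon}\,\|t^{-1}\eta_1\|^\epsilon\le Ce^{-\epsilon\lambda}.
$$
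Replacing $z$ by $y_n$ causes an error of at most $Ce^{\epsilon\ell}\tau/t\le Ce^{\epsilon m\lambda-\lambda}=Ce^{-\epsilon\lambda}$. Comparison with (5.1) gives $e^{-\epsilon\ell/m}\le Ce^{-\epsilon\lambda}$. This proves (5.10).

**Step 6: a sharper bound on $\sigma$.** We claim that along any sequence on which $\lambda-\sigma+\Delta$ is bounded,
$$
\limsup\,(\sigma-\ell/m)\le0.\tag{5.11}
$$
We may assume (5.8) and (5.9). We may also assume that, for each eigenvalue $\mu$ of $D$ on $\mathfrak l$, listed in order, $\mu-\lambda$ is bounded or tends to $\pm\infty$. Let $\tilde e$ be the sum of the components of $x_2$ for which $\mu-\lambda$ is bounded. It has $h$-weight $2$.

By (5.6) and (5.7), the points $\mu\ge0$ for which $\mu-\lambda$ is unbounded carry $P$-mass $o(1)$. They contribute at most $o(1)$ to $\int(\mu-\lambda)\,dP$. Hence $\tilde e\to e$ and
$$
\sigma-\lambda\le\frac{((D-\lambda)\tilde e,\tilde e)}{2m^2}+o(1).
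$$
Write $\tilde e=\operatorname{Ad}(g)e$, with $g\to1$ in the centralizer of $h$, and put $\tilde f=\operatorname{Ad}(g)f$. Then $\tilde f-\tilde e^*\to0$, while $(D-\lambda)\tilde e$ is bounded. Up to $o(1)$, the numerator therefore equals
$$
B((D-\lambda)\tilde e,\tilde f)=B(\xi_1,h)-\lambda B(e,f)\le2m\ell-2m^2\lambda .
$$
This proves (5.11).

**Step 7: conclusion.** Let $\gamma=\lambda-\ell/m$, a bounded function by (5.10). From (5.4),
$$
-\tau\dot\gamma=\frac{\tau\,(\ell/m-\sigma)}{1+\sigma}+\frac{1+o(1)}{m^2}\,\Delta .
$$
We claim that $-\tau\dot\gamma\ge\Delta/(2m^2)-o(1)$. Otherwise there are $\delta>0$ and a sequence along which the first summand is at most $-\delta-\Delta/(3m^2)$. Along it, $\lambda\ge\sigma>\ell/m\ge\lambda-C$. So the first summand is bounded, hence so is $\Delta$, and (5.11) gives a contradiction.

Integrating the claim, we get $\int^\tau\Delta\,d\tau/\tau=o(\log\tau)$. By partial integration, this forces $\liminf\tau^{-1}\int^\tau\Delta=0$. Now (5.5), Cauchy–Schwarz and $\ell\sim m\tau$ give
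$$
\liminf\ \tau^{-1}\int^\tau\|\kappa\|\le m .
$$
By (5.3) and (5.10), $m_0\le m=m(y_n)$. ∎

*Proof of 4.4.* Let $E(Z)$ be the distance from $Z$ to the cone $\mathcal C$. The plan is to bound $E$ along each trajectory, and then to work in complex balls of fixed radius around the trajectory.

**Step 1: estimates for $R$.** The functions $x\coth x$, $x/\sinh x$ and $\tanh(x/2)$ are holomorphic, with bounded derivative, on the strip $|\operatorname{Im}x|\le2$. The Taylor coefficients of a function of a hermitian matrix are given by divided differences. Hence the Taylor series of $Q,S,T$ at any $\xi\in\mathfrak p_{\mathbb R}$ converge on a complex ball of fixed radius, with uniformly bounded derivatives. We claim that
$$
QR,\ RQ,\ DR,\ RD,\ NR,\ RN\quad\text{have norm at most }C(1+E(Z)).\tag{5.12}
$$

First let $Z=\xi_0+i\eta_0+L(h+ie+if)$ lie in $\mathcal C$. Split $\mathfrak g$ orthogonally into irreducible modules for the triple, on which $\xi_0,\eta_0$ act by real scalars $\alpha,\beta$. On a trivial module we may take $L=0$. On each module, $Q+iN$ differs by a bounded operator from
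$$
M=|\alpha+L\operatorname{ad}h|+i\big(\beta+L\operatorname{ad}(e+f)\big).
$$
A vector killed by $M$ is killed by both summands. In a nontrivial irreducible module, $h$ and $e+f$ have no common eigenvector. So $M$ is invertible whenever $(\alpha,\beta,L)\ne0$. By homogeneity, $\|R\|\le C/(1+|\alpha|+|\beta|+L)$ on the module, and $QR$ and $RQ$ are bounded.

In general, $Q$ and $N$ differ by $O(E)$ from their values at a nearest point of $\mathcal C$. The resolvent identity and $\|R\|\le1$ give (5.12) for $QR$ and $RQ$. The other cases follow from $D=Q\tanh D$ and $(Q+iN)R=R(Q+iN)=1$.

Put $W=Y-\xi=iRD\eta$, so that $\dot\Psi_t=t^{-1}SW$. Its differential is
$$
dW=-R(dQ+i\,dN)W+iRD\,d\eta-iRN\,d\xi .\tag{5.13}
$$
Put also $U_A=[i\kappa_A,Z]=N\kappa_A-iD\kappa_A$. By (5.12), $\|U_A\|\le C(1+E)\|A\|$. By lemma 3.5, $E(Z)$ and $\|W\|$ are $O(\tau)$ along trajectories, locally uniformly on a $K$-orbit.

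**Step 2: a frame.** Fix a point $\zeta^0$ of a $K$-orbit $\mathcal O_{\mathfrak p}$ of real dimension $d$. Let $z=\Psi_\infty(\zeta^0)$. For $A=a+ib\in i\mathfrak u_{\mathbb R}$ and $k\in\mathfrak k_{\mathbb R}$, consider the vector field
$$
X_{A,k}=U_A+[\,k+T(a+v_A),\,Z\,].
$$
By lemma 2.3 and the $K_{\mathbb R}$-equivariance of $F$,
$$
t^{-1}dF(X_{A,k})=t^{-1}SY_A-t^{-1}(Q+D)A+[\,k-a,\ t^{-1}F\,].\tag{5.14}
$$
Evaluate this at $Z=t\zeta_t$, and let $t\to\infty$ and $\zeta\to\zeta^0$. The limit is $-2D_+A+[k-a,z]$, where $D_+$ is the positive part of $\operatorname{ad}\operatorname{Re}z$. These limits span a space containing $\mathcal T_z$, and $\dim\mathcal T_z=d$ by (4.1) and lemma 4.3.

So we can choose $d$ pairs $(A_j,k_j)$ with linearly independent limits. For $t$ large and $\zeta$ near $\zeta^0$, the fields $X_j=X_{A_j,k_j}$ form a basis of the tangent space of $t\mathcal O_{\mathfrak p}$ at $Z$. Their images under $t^{-1}dF$ are uniformly independent.

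**Step 3: $E$ is bounded along trajectories.** Let $J$ be the image under $d\Psi_t$ of a fixed tangent vector to $\mathcal O_{\mathfrak p}$ near $\zeta^0$. The corresponding variation of $Z$ is $\sum x_jX_j$, with $|x|\le C\|J\|$. The derivative of $SW$ along $U_{A_j}$ is $O(\tau^2)$, by (5.12) and (5.13). Its derivative along the remaining part of $X_j$ is $O(\tau)$, by equivariance. Hence $\|\dot J\|\le C\tau^2t^{-1}\|J\|$, and $J$ stays bounded.

The function $E$ is $K_{\mathbb R}$-invariant and 1-Lipschitz. So its rate of change along $\sum x_jX_j$ is at most $C(1+E)|x|$. Thus $\zeta\mapsto\log(1+E(t\zeta_t))$ is Lipschitz near $\zeta^0$, uniformly for large $t$. The set of $\zeta\in\mathcal O_{\mathfrak p}$ for which $E(t\zeta_t)$ stays bounded is therefore open and closed. It contains the points of $\mathcal C\cap\mathcal O_{\mathfrak p}$, whose trajectories stay in $\mathcal C$. So it is all of $\mathcal O_{\mathfrak p}$.

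**Step 4: holomorphic extension.** Regard $\mathfrak p$ and $\mathfrak g$ as real vector spaces, and complexify them. By Steps 1 and 3 and the Neumann series, there is a complex ball of fixed radius about $Z(t)=t\zeta_t^0$ on which $S$, $T$, $t^{-1}Q$, $R$ and the operators in (5.12) are holomorphic and uniformly bounded. The same then holds for the $U_{A_j}$. By (5.13), $W=O(\tau)$ on this ball.

For $x\in\mathbb C^d$ small, define $\Theta_t(x)$ as follows. Follow the field $\sum x_jU_{A_j}$ from $Z(t)$ for unit time. Then apply the exponential of $\sum x_j(k_j+T(a_j+v_{A_j}))$, with the coefficients evaluated at $Z(t)$. This defines $\Theta_t$ on a fixed polydisc. It sends real points to $t\mathcal O_{\mathfrak p}$, and its partial derivatives at $0$ are the $X_j$. By (5.14), $t^{-1}F$ obeys an affine differential equation with bounded coefficients along these flows. So $t^{-1}F\circ\Theta_t$ is holomorphic and uniformly bounded.

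Choose a real linear map $\varpi:\mathfrak g\to\mathbb R^d$ which is injective on the span of the $d$ limit vectors of Step 2. By Cauchy's estimates and the inverse function theorem, $q=\varpi(t^{-1}F\circ\Theta_t)$ is a coordinate system whose range contains a fixed polydisc $\Omega$ about $\varpi z$, for all large $t$. In this coordinate, $t^{-1}SW$ becomes a holomorphic function $\Gamma_\tau$ on $\Omega$. It is continuous in $\tau$ and of size $O(\tau e^{-\tau})$.

For $\zeta$ near $\zeta^0$, the point $q_\tau=\varpi\Psi_t(\zeta)$ stays in a compact part of $\Omega$. So the trajectory remains in these charts, and
$$
\dot q_\tau=\varpi\Gamma_\tau(q_\tau),\qquad\dot\Psi_t(\zeta)=\Gamma_\tau(q_\tau).
$$
Start at a large time $\tau_0$, when $\zeta\mapsto q_{\tau_0}$ is a local isomorphism. The solutions with complex initial values near $\varpi z$ exist for all later times and converge uniformly, with error $O(\tau e^{-\tau})$. Their Jacobian with respect to the initial value has an invertible limit, because $\|d\Gamma_\tau\|$ is integrable. Integrating the second equation now gives both assertions of the lemma. ∎
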